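\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{corollary}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\q}{\mathbf q}
\newcommand{\kk}{\mathbf k}
\newcommand{\D}{\mathbf D}
\newcommand{\tht}{\boldsymbol\theta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}

\title{High-energy homogenization of a nonstationary Schr\"odinger equation in an external field: sharp error estimates}
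\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In $L_2(\R^d)$, let $\cA_\e=-\operatorname{div}\check g(\x/\e)\nabla+\e^{-2}V(\x/\e)$ be an elliptic operator with measurable periodic coefficients. We study the Schr\"odinger equation with the nonperiodic Hamiltonian $\cA_\e+W$. The initial data are Bloch waves, attached to an arbitrary point of the dispersion relation, with amplitudes in $H^3$. For $W=0$, the effective equation is known to have $L_2$-error $O((1+|\tau|)\e)$. We prove this estimate, in a stronger norm, for all bounded Lipschitz potentials $W(\x)$ at the points that satisfy an ellipticity condition. At an arbitrary point the error is $O((1+|\tau|)^4\e)$ if $W$ has three bounded derivatives. Both numbers, three and four, are optimal. For a simple eigenvalue, we find a necessary and sufficient condition for the linear estimate. The upper bounds extend to potentials $W(\x,\x/\e)$.
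\end{abstract}

\section*{Introduction}

\subsection{Periodic homogenization}
Waves in a medium with a fine periodic structure are usually described by an effective equation from which that structure has been removed. Homogenization theory justifies this passage and measures its error; see \cite{BeLP}. Fix a lattice $\Gamma\subset\R^d$ with cell $\Omega$, and write $F^\e(\x)=F(\x/\e)$. The model example is the operator $\widehat\cA_\e=-\operatorname{div}g^\e\nabla$ with a $\Gamma$-periodic matrix $g$. Its effective operator $\widehat\cA^{\rm hom}$ has constant coefficients.

\subsection{Operator error estimates}
The resolvents of $\widehat\cA_\e$ and $\widehat\cA^{\rm hom}$ differ by $O(\e)$ in the operator norm. This was shown by M.~Birman and T.~Suslina \cite{BSu1} by a spectral method, and later by the shift method of V.~Zhikov and S.~Pastukhova \cite{ZhP}. For the unitary groups, the estimate
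\[
\|e^{-i\tau\widehat\cA_\e}-e^{-i\tau\widehat\cA^{\rm hom}}\|_{H^3\to L_2}\le C(1+|\tau|)\e
\]
was found in \cite{BSu2}. Its sharpness, its refinements under additional assumptions, and approximations with correctors are treated in \cite{Su1,D1,Su2}. These results concern the bottom of the spectrum.

\subsection{High-energy homogenization}
Now let $\cA_\e=-\operatorname{div}\check g^\e\nabla+\e^{-2}V^\e$, and let $(\kk^\circ,\lambda_0)$ be any point of the dispersion relation of $\cA_1$. Let $e^{i\langle\kk^\circ,\x\rangle}\varsigma_l(\x)$, $l=1,\dots,n$, be the corresponding Bloch waves. With an amplitude $f=(f_1,\dots,f_n)$ we associate the wave packet
\begin{equation}\label{J}
J_\e f=e^{i\langle\kk^\circ,\x\rangle/\e}\sum_{l=1}^n\varsigma_l^\e f_l .
\end{equation}
M.~Dorodnyi \cite[Theorem 4.1]{D2} constructed an effective operator $\e^{-1}h_1(\D)+h_2(\D)$, where $h_j$ is a homogeneous $(n\times n)$-matrix polynomial of degree $j$. He proved that
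\begin{equation}\label{Dor}
\|u_\e(\tau)-u_\e^{\rm eff}(\tau)\|_{L_2}\le C(1+|\tau|)\e\|f\|_{H^3}.
\end{equation}
Here $u_\e(\tau)=e^{-i\tau\cA_\e}J_\e f$, $u_\e^{\rm eff}=e^{-i\tau\lambda_0/\e^2}J_\e v$, and $v$ solves the effective system with $v(0)=f$. The proof is carried out on the fibers of the Floquet decomposition, so it needs an exactly periodic Hamiltonian.

In solid-state physics, effective equations serve mainly to describe motion in an external potential $W$. Two-scale convergence for potentials $W(\x,\x/\e)$ was proved by G.~Allaire and A.~Piatnitski \cite{APi}. L.~Barletti and N.~Ben Abdallah \cite{BaBA} compared the exact, $k\cdot p$, and effective mass dynamics on bounded time intervals; rates governed by the smoothness of $W$ and of the data already occur in their work. See also \cite{Sp} for smooth coefficients, \cite{ChFM} for weak limits of densities at band crossings, and \cite{FW} for Dirac points without an external field.

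For long times, the closest results are those of G.~Bal, P.~Cazeaux, D.~Massatt, and S.~Quinn \cite{BCMQ1,BCMQ2} on tight-binding models. They construct effective Hamiltonians of every order and obtain errors linear in time when the first-order effective symbol is elliptic. Their perturbations may be larger than ours, but their symbols and data are infinitely smooth.

\subsection{Main results}
We ask when \eqref{Dor} survives the addition of a bounded potential $W(\x,\x/\e)$ to $\cA_\e$. The effective operator then acquires the matrix potential $Q(\x)$ with entries $\int_\Omega W(\x,\y)\varsigma_p\overline{\varsigma_l}\,d\y$. Let $L_j=\|\nabla_\x^jW\|_{L_\infty}$. We measure the error in the energy norm $\|\cdot\|_{1,\e}$ defined in \eqref{norm}, which dominates the $L_2$-norm.

\smallskip
1. \emph{At every point} $(\kk^\circ,\lambda_0)$ we have (Theorem \ref{thA})
\[
\|u_\e(\tau)-u^{\rm eff}_\e(\tau)\|_{1,\e}\le C(1+|\tau|)\e\bigl(\|f\|_{H^3}+L_3(1+|\tau|)^3\|f\|_{L_2}\bigr).
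\]
For $W=0$ this is \eqref{Dor} with a stronger norm on the left.

\smallskip
2. \emph{At elliptic points} (Definition \ref{defE}) one derivative of $W$ suffices, and the growth in time stays linear (Theorem \ref{thB}):
\[
\|u_\e(\tau)-u^{\rm eff}_\e(\tau)\|_{1,\e}\le C(1+|\tau|)\e\bigl(\|f\|_{H^3}+L_1\|f\|_{L_2}\bigr).
\]
Examples are nondegenerate band extrema, the Dirac points of honeycomb structures, and all points in dimension one. If conical and parabolic bands meet at the point, $Q$ must not couple them; this is automatic for $W=W(\x)$.

\smallskip
3. \emph{At a nonelliptic point} both conclusions of item 2 fail, unless the cubic term of the dispersion relation satisfies explicit linear equations. For every $r<3$ there is a potential of smoothness $r$ with error of exact order $\e^{r/3}$. The linear estimate fails even for a potential whose derivatives are all bounded (Theorem \ref{thD}). If $n=1$, there is such a potential with error of exact order $\e\tau^4$ (Theorem \ref{thE}). Thus an external field can shorten the time of validity of the effective equation from $\e^{-1}$ to $\e^{-1/4}$.

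\smallskip
4. \emph{For $n=1$ there is a criterion with no additional assumptions} (Theorem \ref{thC}). Let $\lambda_0+E(\q)$ be the band function at $\kk^\circ+\q$, and let $h=h_1+h_2$. Estimate \eqref{Dor} holds for every bounded Lipschitz $W(\x)$ if and only if
\[
|E(\q)-h(\q)|\le C|h(\q)|^{3/m}\quad\text{near }\q=0,
\]
where $m=1$ if $h_1\ne0$ and $m=2$ otherwise.

\smallskip
Two questions are left open, both for $n\ge2$. We do not treat the nonelliptic points whose cubic term satisfies the exceptional equations. We also prove that the exponent $4$ is attained only at some of the other nonelliptic points.

Several of our tools are borrowed. The two-scale operator of Sec.~\ref{ss:shift} is used in \cite{GMS,ChFM}, and we pass to it by the shift of \cite{ZhP}. Decoupling a group of bands from the rest is the basic step of adiabatic theory; cf.\ \cite{HST}. Control of Sobolev norms through an elliptic effective operator is used in \cite{BCMQ1,BCMQ2}. The lower bounds rest on the first Born approximation and on the Madelung form of the Schr\"odinger equation.

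\subsection{Plan of the paper}
Section \ref{s1} defines the Hamiltonian. Section \ref{s2} introduces the effective operator, elliptic points, and the two-scale operator. Section \ref{s3} contains the approximation lemmas. The main theorems are stated in Sec.~\ref{s4}, where the upper bounds are proved. The lower bounds are proved in Sec.~\ref{s5}.

\subsection{Notation}
Throughout, $0<\e\le1$, $\tau\in\R$, and $\D=-i\nabla$. The symbol $\|\cdot\|$ is the $L_2$-norm or the corresponding operator norm. For a selfadjoint $T$ we put $\langle T\rangle=(I+T^2)^{1/2}$, and for a projection $P$ we put $P^\perp=I-P$. Positive constants $c,C$ may depend on $\cA_1$, on $(\kk^\circ,\lambda_0)$, on a bound for $\sup|W|$, and on the constants in the hypotheses. They never depend on $\e$, $\tau$, or $f$. The sign $\asymp$ means a two-sided estimate with such constants. Finally, $\rho(\q)=\min\{|\q|,1\}$.

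\section{The operator $\cH_\e$}\label{s1}
Let $g$ be a measurable $\Gamma$-periodic real symmetric matrix-valued function, bounded and uniformly positive definite. Let $\omega>0$ be $\Gamma$-periodic with $\omega,\omega^{-1}\in L_\infty$. The operator $\cA_\e$ is generated by the form
\[
\int_{\R^d}\bigl\langle g^\e\nabla(u/\omega^\e),\nabla(u/\omega^\e)\bigr\rangle\,d\x,\qquad u/\omega^\e\in H^1(\R^d).
\]
This is the class of operators in \cite[Sec.~1]{D2}. It contains the operators $-\operatorname{div}\check g^\e\nabla+\e^{-2}V^\e$ with $V\in L_p(\Omega)$, $p\ge1$, $p>d/2$, whose spectrum starts at zero. For them $\omega$ is the periodic ground state and $g=\omega^2\check g$. On the form domain we use the norm
\begin{equation}\label{norm}
\|u\|_{1,\e}=\|u\|+\e\|\nabla(u/\omega^\e)\|.
\end{equation}

A \emph{potential} is a bounded real function $W(\x,\y)$ that is continuous in $\x$, and measurable and $\Gamma$-periodic in $\y$. It is \emph{slow} if it does not depend on $\y$. Let $r=j+\alpha$ with an integer $j\ge0$ and $0<\alpha\le1$. We write $W\in\Lip^r$ if the $\x$-derivatives of order at most $j$ are bounded and $\alpha$-H\"older in $\x$, uniformly in $\y$. Thus $\Lip^1$ is the Lipschitz class. We put $\Lip^\infty=\bigcap_r\Lip^r$ and $L_j=\sup_\y\|\nabla^j_\x W(\cdot,\y)\|_{L_\infty}$.

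After removing the factor $e^{-i\tau\lambda_0/\e^2}$ from the solutions, we deal with the Hamiltonian
\[
\cH_\e=\cA_\e-\e^{-2}\lambda_0+W(\x,\x/\e).
\]
We shall often use Duhamel's inequality: for a selfadjoint $T$ and a $C^1$-curve $\Psi$ with values in $\Dom T$,
\begin{equation}\label{Duh}
\|e^{-i\tau T}\Psi(0)-\Psi(\tau)\|\le|\tau|\sup_{t\text{ between }0\text{ and }\tau}\|(T-i\partial_t)\Psi(t)\|.
\end{equation}

\section{Spectral decomposition and the effective operator}\label{s2}

\subsection{The band matrix}
In $L_2(\Omega)$ with periodic boundary conditions, consider the operators
\[
A(\q)=\omega^{-1}(\D+\kk^\circ+\q)^*g(\D+\kk^\circ+\q)\omega^{-1}-\lambda_0,\qquad\q\in\R^d,
\]
defined by their forms. Let $\varsigma_1,\dots,\varsigma_n$ be an orthonormal basis of $\Ker A(0)$. These functions are bounded; see \cite[Remark 2.1]{D2}. Hence the operators \eqref{J} are bounded in $L_2$, uniformly in $\e$. Define $S\colon\CC^n\to L_2(\Omega)$ by $Sz=\sum z_l\varsigma_l$, and put $P=SS^*$.

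As a map from its form domain to the dual space, $A(\q)$ is a polynomial $a_0+a_1(\q)+a_2(\q)$ with $a_j$ homogeneous of degree $j$. By analytic perturbation theory \cite[Ch.~VII]{K}, there is a ball $|\q|\le\varkappa$ in which the $n$ eigenvalues near zero stay separated from the rest of the spectrum. The rest stays away from zero, and the total projection $F(\q)$ of these $n$ eigenvalues is analytic. For small $\varkappa$ put
\[
U(\q)=F(\q)S\bigl(S^*F(\q)S\bigr)^{-1/2},\qquad E(\q)=U(\q)^*A(\q)U(\q).
\]
Then $U(\q)$ is an isometry of $\CC^n$ onto $\Ran F(\q)$, $U(0)=S$, and $AU=UE$. Expand the Hermitian matrix $E$ in homogeneous polynomials:
\[
E=h_1+h_2+h_3+\cdots,\qquad h:=h_1+h_2 .
\]
Since $S^*FS=I-S^*(P-F)^2S$, we have $S^*U=I+O(|\q|^2)$. Comparing the terms of degrees one and two in $AU=UE$, we find
\[
h_1=S^*a_1S,\qquad h_2=S^*a_2S-S^*a_1a_0^{-1}P^\perp a_1S .
\]
These are the matrices of the operators $\mathfrak G_1^\circ$, $\mathfrak G_2^\circ$ of \cite[Sec.~3]{D2}. So $\lambda_0+h$ is the effective symbol of that paper.

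We fix $\chi\in C_0^\infty(\{|\q|<\varkappa\})$ equal to $1$ near the origin, and extend $E$ by zero for $|\q|>\varkappa$. Then
\begin{equation}\label{Taylor}
|E-h|\le C|\q|^3,\qquad|E-h-h_3|\le C|\q|^4,\qquad\q\in\R^d.
\end{equation}

\subsection{The effective operator}
Put $Q(\x)=S^*W(\x,\cdot)S$. For a slow potential, $Q=W$. Any measurable Hermitian matrix symbol $b$ defines a selfadjoint operator in $L_2(\R^d;\CC^n)$:
\[
B[b]=\e^{-2}b(\e\D)+Q(\x).
\]
The \emph{effective operator} is $B[h]$. We study the operators
\[
\cR_\e(\tau)=e^{-i\tau\cH_\e}J_\e-J_\e e^{-i\tau B[h]},\qquad
\cD_\e(\tau)=e^{-i\tau B[E]}-e^{-i\tau B[h]} .
\]
Up to a unimodular factor, $\cR_\e(\tau)f=u_\e(\tau)-u_\e^{\rm eff}(\tau)$.

\subsection{Elliptic points and resonances}
For $\tht\in\mathbb S^{d-1}$, let $h_2^0(\tht)$ be the compression of $h_2(\tht)$ to $\Ker h_1(\tht)$. For $\gamma\in\R$, let $\Pi=\Pi(\tht,\gamma)$ be the orthogonal projection of $\CC^n$ onto the subspace $\Ker(h_2^0(\tht)-\gamma)$ of $\Ker h_1(\tht)$.

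\begin{definition}\label{defE}
The point $(\kk^\circ,\lambda_0)$ is \emph{elliptic} if $\mathfrak K=\Ker h_1(\tht)$ does not depend on $\tht$ and $\Ker h_2^0(\tht)=\{0\}$ for all $\tht$. A \emph{resonance} is a quadruple $(\tht,\gamma,\mathbf a,z)$, with $\mathbf a\in\R^d$ and $z\in\CC^n$, such that
\[
h_1(\mathbf a)z=\gamma z,\qquad\Pi(\tht,\gamma)z\ne0 .
\]
The resonance is \emph{active} if $\Pi h_3(\tht)\Pi z\ne0$.
\end{definition}

The basic elliptic points are the conical ones, where $\det h_1(\tht)\neq0$ for all $\tht$, and the parabolic ones, where $h_1=0$ and $\det h_2(\tht)\ne0$ for all $\tht$. For $d=1$ every point is of one of these two kinds. Indeed, the bands solve $\Delta(\lambda)=2\cos(|\Omega|k)$, and the discriminant satisfies $\Delta'\ne0$ at simple eigenvalues and $\Delta'=0$, $\Delta''\ne0$ at double ones \cite[Sec.~12]{We}.

At a resonance, states with quasimomenta $\delta^2\mathbf a$ and $\delta\tht$, which are of very different sizes, have nearly the same energy $\gamma\delta^2$.

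\begin{lemma}\label{lemRes}
A point is elliptic if and only if it has no resonances.
\end{lemma}
\begin{proof}
At an elliptic point $\Pi(\tht,0)=0$. If $\gamma\ne0$, then $h_1(\mathbf a)z=\gamma z$ gives $z\perp\mathfrak K$, whence $\Pi z=0$.

Conversely, suppose there are no resonances. The choice $\mathbf a=0$ gives $\Pi(\tht,0)=0$. Let $h_1(\tht')z=\nu z$ with $\nu\ne0$. The choice $\mathbf a=\gamma\nu^{-1}\tht'$ gives $\Pi(\tht,\gamma)z=0$ for every $\gamma$. Hence $\Ran h_1(\tht')\perp\Ker h_1(\tht)$, that is, $\Ker h_1(\tht)\subset\Ker h_1(\tht')$ for all $\tht,\tht'$.
\end{proof}

\subsection{The two-scale operator}\label{ss:shift}
In $L_2(\R^d;L_2(\Omega))$, consider $\mathbb H_\e=\e^{-2}A(\e\D_\x)+W(\x,\y)$, where $A(\cdot)$ acts in $\y$.

\begin{lemma}\label{lemShift}
For $W\in\Lip^1$ and $f,v\in H^1(\R^d;\CC^n)$,
\[
\Bigl||\Omega|^{1/2}\|e^{-i\tau\cH_\e}J_\e f-J_\e v\|-\|e^{-i\tau\mathbb H_\e}Sf-Sv\|\Bigr|\le C\e\bigl(\|\nabla f\|+\|\nabla v\|+L_1|\tau|\|f\|\bigr).
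\]
\end{lemma}
\begin{proof}
Extend functions periodically in $\y$ and put
\[
(\mathscr U\Phi)(\x,\mathbf z)=e^{i\langle\kk^\circ,\x\rangle/\e}\Phi(\x-\e\mathbf z,\x/\e),\qquad\mathbf z\in\Omega.
\]
The substitution is a measure-preserving bijection of $\R^d\times\Omega$ onto $\R^d\times(\R^d/\Gamma)$, up to null sets. So $\mathscr U$ is unitary. It transforms $\kk^\circ+\e\D_\x+\D_\y$ into $\e\D_\x$, and $g(\y),\omega(\y)$ into $g^\e,\omega^\e$. Comparing the forms, we see that $\mathscr U\mathbb H_\e\mathscr U^*$ acts for each $\mathbf z$ as
\[
\cA_\e-\e^{-2}\lambda_0+W(\x-\e\mathbf z,\x/\e).
\]
This operator differs from $\cH_\e$ by at most $C\e L_1$, so the two groups differ by at most $C\e L_1|\tau|$. Finally, $\mathscr USv=J_\e\bigl(v(\cdot-\e\mathbf z)\bigr)$ differs from $J_\e v$ by at most $C\e\|\nabla v\|$, and likewise for $f$.
\end{proof}

\section{Threshold approximations}\label{s3}
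In this section $W\in\Lip^1$.

\subsection{Sobolev norms of the amplitude}
\begin{lemma}\label{lemSob}
Let $v(\tau)=e^{-i\tau B[b]}f$. With constants independent of $b$,
\begin{align}
\|v(\tau)\|_{H^1}&\le C\bigl(\|f\|_{H^1}+L_1|\tau|\|f\|\bigr),\label{H1}\\
\|v(\tau)\|_{H^3}&\le C\bigl(\|f\|_{H^3}+L_3(1+|\tau|)^3\|f\|\bigr)\quad\text{if }W\in\Lip^3.\label{H3}
\end{align}
\end{lemma}
\begin{proof}
The group generated by $b(\e\D)$ is unitary in every $H^j$, and $Q$ is bounded in $H^j$ if $W\in\Lip^j$. So the equation for $v$ may be differentiated in $\x$. For $N_j=\sup_{|t|\le|\tau|}\|\nabla^jv(t)\|$ this gives
\[
N_j\le\|\nabla^jf\|+C|\tau|\sum_{i=1}^jL_iN_{j-i},\qquad N_0=\|f\|,
\]
and \eqref{H1} follows. Put $K=L_3^{1/3}(1+|\tau|)$. By the Landau--Kolmogorov inequality, $L_i\le CL_3^{i/3}$ for $1\le i\le3$. Hence
\begin{equation}\label{LK}
L_i(1+|\tau|)\le CK^i,
\end{equation}
and $N_3\le C\sum_{i=0}^3K^i\|\nabla^{3-i}f\|\le C(\|\nabla^3f\|+K^3\|f\|)$.
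\end{proof}

\subsection{Reduction to a bounded matrix symbol}
Write $[v]=\|\rho(\e\D)v\|$, so that $[v]\le\min\{\e\|\nabla v\|,\|v\|\}$.

\begin{lemma}\label{lemRed}
Let $b(\q)$ be a Hermitian matrix and let $G(\q)\colon\CC^n\to\Dom A(\q)$ be linear, both measurable in $\q$. Suppose that
\[
AG=Gb,\qquad|b|+\|G-S\|\le C\rho .
\]
Put $v(t)=e^{-itB[b]}f$. Then
\begin{equation}\label{red1}
\|e^{-i\tau\mathbb H_\e}Sf-Sv(\tau)\|\le C(1+|\tau|)\Bigl(\sup_{|t|\le|\tau|}[v(t)]+\e(1+L_1)\|f\|\Bigr).
\end{equation}
If $W$ is slow and $G\in C_0^\infty$, then
\begin{equation}\label{red2}
\|e^{-i\tau\mathbb H_\e}Sf-Sv(\tau)\|\le C\e\bigl(\|f\|_{H^1}+L_1|\tau|\|f\|\bigr).
\end{equation}
The lemma remains true with $(A,\mathbb H_\e,S)$ replaced by $(h,B[h],I)$.
\end{lemma}
\begin{proof}
We denote a symbol and its value at $\e\D$ by the same letter. If $X(\x)$ is an operator-valued function with $\|X\|\le C$ and Lipschitz constant at most $CL_1$, then
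\begin{equation}\label{mult}
[Xv]\le C([v]+\e L_1\|v\|).
\end{equation}
To see this, split $v=v'+v''$, where $v'$ carries the frequencies $|\boldsymbol\xi|\le1/\e$, and use $[Xv]\le\e\|\nabla(Xv')\|+\|Xv''\|$.

Put $X=WS-SQ=P^\perp WS$. Let $R=\chi A^{-1}F^\perp$, where $A$ is inverted on $\Ran F^\perp$; this symbol is bounded. For $\Psi=Gv-\e^2RXv$ we compute
\[
(\mathbb H_\e-i\partial_t)\Psi=W(G-S)v-(G-S)Qv+(P^\perp-\chi F^\perp)Xv+\e^2(RXB[b]-WRX)v .
\]
We have $\|P^\perp-\chi F^\perp\|\le C\rho$ and $\e^2\|B[b]v\|\le C([v]+\e^2\|v\|)$. By \eqref{mult}, the right-hand side therefore has norm at most $C([v]+\e(1+L_1)\|f\|)$. The same bound holds for $\Psi-Sv$. Now \eqref{Duh} gives \eqref{red1}.

If $W$ is slow, then $X=0$ and $(\mathbb H_\e-i\partial_t)\Psi=(WG-GW)v$. For $G\in C_0^\infty$, the operator $G(\e\D)$ is a convolution with $\e^{-d}\check G(\x/\e)$, where $\check G$ decays rapidly. Hence $\|WG-GW\|\le C\e L_1$. Also $\|\Psi-Sv\|\le C\e\|\nabla v\|$, so \eqref{Duh} and \eqref{H1} give \eqref{red2}.

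For the last assertion, repeat the argument with $W$ replaced by $Q$ and $\Psi=Gv$.
\end{proof}

The lemma applies to $b=E$ and $G=\chi U$. Together with Lemma \ref{lemShift} and \eqref{H1}, it shows that for slow potentials
\begin{equation}\label{equiv}
\Bigl||\Omega|^{1/2}\|\cR_\e(\tau)f\|-\|\cD_\e(\tau)f\|\Bigr|\le C\e\bigl(\|f\|_{H^1}+L_1|\tau|\|f\|\bigr).
\end{equation}

\subsection{Symbols whose difference is controlled by the energy}
If $Q$ is only Lipschitz, the amplitude need not stay in $H^3$. The next lemma uses conservation of energy instead.

\begin{lemma}\label{lemDom}
Let $m\in\{1,2\}$. Let $b,b'$ be Hermitian symbols and $\mu$ a scalar symbol such that
\[
0\le\mu\le C\rho,\qquad|bz|\asymp|b'z|\asymp\mu^m|z|\ \text{ for all }z,\qquad|b'-b|\le C\mu^3 .
\]
Then
\begin{gather}
\|\mu(\e\D)e^{-i\tau B[b]}f\|\le C\e\|f\|_{H^1},\label{dom1}\\
\|(e^{-i\tau B[b']}-e^{-i\tau B[b]})f\|\le C(1+|\tau|)\e\bigl(\|f\|_{H^3}+L_1\|f\|\bigr).\label{dom2}
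\end{gather}
\end{lemma}
\begin{proof}
Introduce the bounded operators
\[
Y=I+\e^{-1}\mu(\e\D),\quad T=\e^{2-m}B[b],\quad T'=\e^{2-m}B[b'],\quad T_0=\e^{-m}b(\e\D).
\]
Note that $\|Y^jf\|\le C\|f\|_{H^j}$ and $\e\|Y\|\le C$. The difference $T^{2/m}-T_0^{2/m}$ equals $Q$ if $m=2$, and $b(\e\D)Q+Qb(\e\D)+\e^2Q^2$ if $m=1$. In both cases its norm is at most $C$. This proves the case $j=2$ of the equivalence
\begin{equation}\label{scale}
\|Y^jw\|\asymp\|\langle T\rangle^{j/m}w\|,\qquad j=1,2.
\end{equation}
The case $j=1$ follows because the square root is operator monotone. The same equivalence holds for $T'$. Thus $e^{-itT}$ is uniformly bounded in the norms \eqref{scale}, and $j=1$ gives \eqref{dom1}.

Let $R=(T'+i)^{-1}$. By \eqref{scale} for $T'$ with $j=m$, we have $\|RY^m\|\le C$. Since $|b'-b|\le C\mu^3$, it follows that
\begin{equation}\label{sandwich}
\|R(T'-T)w\|\le C\e^{3-m}\|Y^{3-m}w\|.
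\end{equation}
Put $v=e^{-itT}f$, $w=(T+i)v$, and $\Psi=Rw$. Then
\[
v-\Psi=R(T'-T)v,\qquad(T'-i\partial_t)\Psi=R(T'-T)w .
\]
Since $3-m\in\{1,2\}$ and $\e^{2-m}Y^{3-m}\le CY$, we have for all $t$
\[
\|Y^{3-m}v\|+\|Y^{3-m}w\|\le C\bigl(\|Y^3f\|+\|YQf\|\bigr)\le C\bigl(\|f\|_{H^3}+L_1\|f\|\bigr).
\]
By \eqref{Duh} and \eqref{sandwich},
\[
\|(e^{-itT'}-e^{-itT})f\|\le C\e^{3-m}(1+|t|)\bigl(\|f\|_{H^3}+L_1\|f\|\bigr).
\]
It remains to take $t=\e^{m-2}\tau$.
\end{proof}

\subsection{Passage to the energy norm}
\begin{lemma}\label{lemEn}
We have $\|\cR_\e(\tau)f\|_{1,\e}\le C\|\cR_\e(\tau)f\|+C\e(\|f\|_{H^1}+L_1|\tau|\|f\|)$.
\end{lemma}
\begin{proof}
The function $\psi=e^{i\langle\kk^\circ,\x\rangle/\e}\varsigma_l^\e/\omega^\e$ is a bounded weak solution of $-\e^2\operatorname{div}g^\e\nabla\psi=\lambda_0(\omega^\e)^2\psi$. Let $\phi,v\in C_0^\infty(\R^d)$. Multiplying the equation by $\overline\psi|\phi|^2$ and integrating, we get
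\[
\e\|\phi\nabla\psi\|\le C(\|\phi\|+\e\|\nabla\phi\|).
\]
In particular, $J_\e$ maps $H^1$ into the form domain. Multiplying by $v\overline\phi$ instead, we get
\[
\int\bigl(\e^2g^\e\nabla(\psi v)\cdot\nabla\overline\phi-\lambda_0(\omega^\e)^2\psi v\overline\phi\bigr)d\x=\e^2\int g^\e\nabla v\cdot(\psi\nabla\overline\phi-\overline\phi\nabla\psi)\,d\x .
\]
The right-hand side is at most $C\e\|\nabla v\|\|\omega^\e\phi\|_{1,\e}$ in absolute value.

Put $Z=\e^2\cH_\e$. Since $\|u\|_{1,\e}\asymp\|\langle Z\rangle^{1/2}u\|$, duality and density give
\begin{equation}\label{quasi}
\|Z\langle Z\rangle^{-1/2}J_\e v\|\le C\bigl(\e\|\nabla v\|+\e^2\sup|W|\,\|v\|\bigr),\qquad v\in H^1(\R^d;\CC^n).
\end{equation}
Next, $\|\langle Z\rangle^{1/2}u\|\le\|u\|+\|Z\langle Z\rangle^{-1/2}u\|$. Take $u=\cR_\e(\tau)f$ and note that $Z$ commutes with $e^{-i\tau\cH_\e}$. The claim follows from \eqref{quasi} and \eqref{H1}.
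\end{proof}

\section{Main results of the paper}\label{s4}

\begin{thrm}\label{thA}
Let $(\kk^\circ,\lambda_0)$ be any point of the dispersion relation, and let $W\in\Lip^3$. For $0<\e\le1$, $\tau\in\R$, and $f\in H^3(\R^d;\CC^n)$,
\[
\|\cR_\e(\tau)f\|_{1,\e}\le C(1+|\tau|)\e\bigl(\|f\|_{H^3}+L_3(1+|\tau|)^3\|f\|\bigr).
\]
The constant depends on $W$ only through $\sup|W|$.
\end{thrm}
\begin{proof}
By \eqref{red1} with $b=E$, $G=\chi U$, and by \eqref{H1},
\[
\|e^{-i\tau\mathbb H_\e}Sf-Se^{-i\tau B[E]}f\|\le C(1+|\tau|)\e\bigl(\|f\|_{H^1}+L_1(1+|\tau|)\|f\|\bigr).
\]
By \eqref{Duh} and \eqref{Taylor},
\[
\|\cD_\e(\tau)f\|\le C\e|\tau|\sup_{|t|\le|\tau|}\|e^{-itB[h]}f\|_{H^3}.
\]
Now use Lemmas \ref{lemSob}, \ref{lemShift}, and \ref{lemEn}. The terms containing $L_1$ are absorbed, because $L_1(1+|\tau|)\le C(1+L_3(1+|\tau|)^3)$ by \eqref{LK}.
\end{proof}

\begin{thrm}\label{thB}
Let the point $(\kk^\circ,\lambda_0)$ be elliptic, and let $W\in\Lip^1$. Suppose that $Q(\x)\mathfrak K\subset\mathfrak K$ for all $\x$. This is automatic if $W$ is slow, or if the point is conical or parabolic. For $0<\e\le1$, $\tau\in\R$, and $f\in H^3(\R^d;\CC^n)$,
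\[
\|\cR_\e(\tau)f\|_{1,\e}\le C(1+|\tau|)\e\bigl(\|f\|_{H^3}+L_1\|f\|\bigr).
\]
The constant depends on $W$ only through $\sup|W|$.
\end{thrm}
\begin{proof}
Let $p$ be the orthogonal projection onto $\mathfrak K$. Blocks of matrices refer to the decomposition $\CC^n=\mathfrak K^\perp\oplus\mathfrak K$. Let $a$ stand for $E$ or $h$.

For $\q=|\q|\tht$ we have $|\q|^{-1}a(\q)=h_1(\tht)+O(|\q|)$. The nonzero eigenvalues of $h_1(\tht)$ are bounded away from zero. So in a small ball $0<|\q|\le\varkappa'$, the matrix $a(\q)$ has a spectral projection $p'=p+O(|\q|)$. The Sz.-Nagy unitary matrix \cite[Ch.~I]{K}
\[
\mathcal V_a=(p'p+p'^\perp p^\perp)\bigl(I-(p-p')^2\bigr)^{-1/2}
\]
satisfies $\mathcal V_ap=p'\mathcal V_a$. It has the form $I+N+O(|\q|^2)$, where $N=O(|\q|)$ has zero diagonal blocks. Therefore
\[
\mathcal V_a^*a\mathcal V_a=h+N^*h_1+h_1N+O(|\q|^3)
\]
is block diagonal. The matrix $N^*h_1+h_1N$ has zero diagonal blocks, since $h_1$ is block diagonal. So for both choices of $a$, the blocks of $\mathcal V_a^*a\mathcal V_a$ are
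\[
p^\perp hp^\perp+O(|\q|^3)\qquad\text{and}\qquad ph_2p+O(|\q|^3).
\]

Put $b_a=\mathcal V_a^*a\mathcal V_a$ in the ball and $b_a=I$ outside it. By the assumption on $Q$, the operators $B[b_E]$ and $B[b_h]$ are block diagonal. By ellipticity, for small $\varkappa'$ Lemma \ref{lemDom} applies with $\mu=\rho$ to each block: with $m=1$ on $\mathfrak K^\perp$ and with $m=2$ on $\mathfrak K$. Hence $(e^{-i\tau B[b_E]}-e^{-i\tau B[b_h]})f$ satisfies the bound \eqref{dom2}, and
\[
[e^{-itB[b_a]}f]\le C\e\|f\|_{H^1},\qquad t\in\R .
\]

Now apply \eqref{red1} twice, with $G=0$ outside the ball. Taking $G=U\mathcal V_E$ in the ball, we compare $e^{-i\tau\mathbb H_\e}Sf$ with $Se^{-i\tau B[b_E]}f$. Taking $G=\mathcal V_h$, we compare $e^{-i\tau B[h]}f$ with $e^{-i\tau B[b_h]}f$. Both differences satisfy the bound \eqref{dom2}. Lemma \ref{lemShift}, estimate \eqref{H1}, and Lemma \ref{lemEn} finish the proof.
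\end{proof}

\begin{thrm}\label{thC}
Let $n=1$. Put $m=1$ if $h_1\ne0$, and $m=2$ otherwise. The following statements are equivalent.
\begin{enumerate}
\item[\rm(i)] For every slow $W\in\Lip^1$ there is a constant $C_W$ such that
\[
\|\cR_\e(\tau)\|_{H^3\to L_2}\le C_W(1+|\tau|)\e,\qquad0<\e\le1,\ \tau\in\R .
\]
\item[\rm(ii)] $|E(\q)-h(\q)|\le C|h(\q)|^{3/m}$ in a neighbourhood of $\q=0$.
\end{enumerate}
\end{thrm}
\begin{proof}[Proof that {\rm(ii)} implies {\rm(i)}]
In a small ball we have $|E-h|\le|h|/2$. Put $b=h$, $b'=E$, $\mu=|h|^{1/m}$ in this ball, and $b=b'=\mu=1$ outside it. Lemma \ref{lemDom} compares the groups of $B[b]$ and $B[b']$. We may assume that $\chi$ is supported in the ball. Estimate \eqref{red2} with $G=\chi U$ compares $\mathbb H_\e$ with $B[b']$, and with $G=\chi$ it compares $B[h]$ with $B[b]$. It remains to use Lemma \ref{lemShift} and \eqref{H1}.
\end{proof}
The converse implication is proved in Sec.~\ref{ss:nec}.

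\begin{corollary}\label{cor}
Let $W\in\Lip^r$, $0<r\le3$, and let $0\le s\le3$. Uniformly on bounded time intervals,
\[
\|\cR_\e(\tau)\|_{H^s\to L_2}=O(\e^{r/3}+\e^{s/3}).
\]
If the point is elliptic and $Q(\x)\mathfrak K\subset\mathfrak K$, this norm is $O(\e^r+\e^{s/3})$.
\end{corollary}
\begin{proof}
Convolve $W$ in $\x$ with a smooth kernel of width $\delta$ that has integral $1$ and vanishing first and second moments. The result satisfies $|W_\delta-W|\le C\delta^r$ and $L_j(W_\delta)\le C\delta^{r-j}$ for $j\ge r$. This changes $\cR_\e(\tau)$ by at most $C|\tau|\delta^r$.

For $\|f\|_{H^s}=1$, discard the frequencies $|\boldsymbol\xi|>\e^{-1/3}$. The discarded part has $L_2$-norm at most $\e^{s/3}$, and the rest has $H^3$-norm $O(\e^{s/3-1})$. Apply Theorem \ref{thA} with $\delta=\e^{1/3}$. For the second claim we may assume $r\le1$; apply Theorem \ref{thB} with $\delta=\e$.
\end{proof}

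\section{Sharpness of the results}\label{s5}
All potentials in this section are slow. We write $\mathfrak e(W)=\|\cR_\e(\tau)\|_{H^3\to L_2}$ and $\mathfrak d(W)=\|\cD_\e(\tau)\|_{H^3\to L_2}$. Both quantities depend on $\e$ and $\tau$.

\subsection{One potential for all $\e$ and $\tau$}
Our test potentials will depend on $\e$ and $\tau$. The next lemma removes this dependence.

\begin{lemma}\label{lemUniv}
Let $0<r\le\infty$, and let $\cW\subset\Lip^\infty$ be bounded in $\Lip^r$. There exists $W_*\in\Lip^r$ such that, for all $W\in\cW$ and all $\e,\tau$,
\[
|\Omega|^{1/2}\mathfrak e(W_*)\ge\mathfrak d(W)-C\e\bigl(1+|\tau|\|\nabla W\|_{L_\infty}\bigr).
\]
\end{lemma}
\begin{proof}
The space $C(\R^d)$ with locally uniform convergence is metrizable and separable. So there is a sequence $W_j\in\cW$ such that every $W\in\cW$ is the limit of a subsequence. Put
\[
W_*(\x)=\sum_{j\ge1}\chi\bigl((\x-\x_j)/j\bigr)W_j(\x-\x_j),
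\]
with $\x_j$ chosen so that the supports of the terms are at mutual distance at least $1$. Then $W_*\in\Lip^r$.

Fix $\e$, $\tau$, and $W\in\cW$. Let $\x_j'$ be a point of $\e\Gamma$ nearest to $\x_j$. Along a subsequence, $W_*(\cdot+\x_j')$ converges boundedly and pointwise to a translate $W(\cdot+\mathbf c)$. By Duhamel's formula, both groups in $\cR_\e(\tau)$ then converge strongly. Translations by $\e\Gamma$ do not change $\mathfrak e$, so $\mathfrak e(W_*)\ge\mathfrak e(W(\cdot+\mathbf c))$. It remains to apply \eqref{equiv} and to note that $\mathfrak d$ is invariant under all translations.
\end{proof}

\subsection{The first Born approximation}
Let $\cW_r$ consist of the functions $2\eta\cos\langle\mathbf p,\x\rangle$ with $0\le\eta\le(1+|\mathbf p|)^{-r}$ if $r<\infty$, and with $0\le\eta\le e^{-|\mathbf p|}$ if $r=\infty$. This set is bounded in $\Lip^r$. Let $W_*^{(r)}$ be the corresponding potential from Lemma \ref{lemUniv}. Given $\q_0$, $\q_1$, and $t=\tau\e^{-2}$, put
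\[
\mathcal M_b=\int_0^1e^{-i(1-s)tb(\q_1)}e^{-istb(\q_0)}\,ds,\qquad\beta=|\mathcal M_E-\mathcal M_h| .
\]

\begin{lemma}\label{lemBorn}
Let $\tau>0$, $\q_0\ne\q_1$, $|\q_0|\le\e<\varkappa$, and $|\q_1|<\varkappa$. Put $\mathbf p=(\q_1-\q_0)/\e$, and suppose that $W=2\eta\cos\langle\mathbf p,\x\rangle\in\cW_r$. Then
\begin{equation}\label{Born}
C\,\mathfrak e(W_*^{(r)})\ge\eta\tau\bigl(\beta-4\eta\tau-C|\q_1-\q_0|\bigr)-C\e .
\end{equation}
\end{lemma}
\begin{proof}
Let $b$ be $E$ or $h$, and let $B_0=\e^{-2}b(\e\D)$. Iterating Duhamel's formula gives
\begin{equation}\label{Dyson}
\Bigl\|e^{-i\tau B[b]}-e^{-i\tau B_0}+i\int_0^\tau e^{-i(\tau-s)B_0}We^{-isB_0}ds\Bigr\|\le2(\eta\tau)^2 .
\end{equation}
Let $\widehat f$ be a unit vector $z$ times the $L_2$-normalized indicator of a small ball centered at $\q_0/\e$. Restrict the Fourier transform of $\cD_\e(\tau)f$ to the translate of this ball by $\mathbf p$. The terms $e^{-i\tau B_0}f$ contribute nothing. As the radius tends to zero, the norm of the contribution of the integrals tends to $\eta\tau|(\mathcal M_E-\mathcal M_h)z|$, and $\lim\|f\|_{H^3}\le2^{3/2}$. Hence $2^{3/2}\mathfrak d(W)\ge\eta\tau\beta-4(\eta\tau)^2$. Now use Lemma \ref{lemUniv} and the equality $\e\|\nabla W\|_{L_\infty}=2\eta|\q_1-\q_0|$.
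\end{proof}

\subsection{End of the proof of Theorem \ref{thC}}\label{ss:nec}
Suppose that (i) holds for $W_*^{(1)}$. Let $\alpha>0$ be small, and let
\[
\e\le\alpha^2,\qquad|\q_1|\le\alpha^2,\qquad|\q_0|\le\e,\qquad\q_0\ne\q_1,\qquad h(\q_0)=h(\q_1).
\]
Take $\tau=\alpha^2/\e$ and $\eta=\e/\alpha$. Then $\eta(1+|\mathbf p|)\le3\alpha\le1$. By \eqref{Born} and (i), $\alpha(\beta-C\alpha)\le C\alpha^2$, with $C$ independent of $\alpha$. Fix $\alpha$ so small that $\beta\le1/2$.

Since $|\mathcal M_h|=1$, we get $|\mathcal M_E|\ge1/2$. Direct integration gives $t|E(\q_1)-E(\q_0)|\,|\mathcal M_E|\le2$, where $t=\alpha^2\e^{-3}$. Hence, by \eqref{Taylor},
\[
|E(\q_1)-h(\q_1)|\le|E(\q_1)-E(\q_0)|+|E(\q_0)-h(\q_0)|\le C\e^3 .
\]
By \eqref{Taylor}, this bound also holds if $\q_0=\q_1$.

Now let $\q_1$ be any sufficiently small vector. If $h(\q_1)=0$, take $\q_0=0$ and let $\e\to0$. Otherwise take $\e=C_0|h(\q_1)|^{1/m}$ with a large fixed $C_0$. A point $\q_0$ with $|\q_0|\le\e$ and $h(\q_0)=h(\q_1)$ exists. For $m=1$ it lies on the line spanned by $\nabla h(0)$. For $m=2$ it lies on a principal axis of $h=h_2$ whose eigenvalue has the sign of $h(\q_1)$. In all cases we obtain (ii).\qed

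\subsection{Points with an active resonance}
\begin{thrm}\label{thD}
Suppose that the point $(\kk^\circ,\lambda_0)$ has an active resonance, and let $0<r<\infty$. For all sufficiently small $\e$,
\begin{align*}
\mathfrak e(W_*^{(r)})&\ge c\min\{1,\tau(\e\tau)^{r/3}\}-C\e&&\text{if }1\le\tau\le\e^{-1},\\
\mathfrak e(W_*^{(\infty)})&\ge c&&\text{if }\tau=(\e|\ln\e|)^{-1}.
\end{align*}
In particular, for $r<3$ and fixed $\tau\ge1$ we have $\mathfrak e(W_*^{(r)})\asymp\e^{r/3}$. The estimate $\mathfrak e(W)\le C_W(1+|\tau|)\e$ fails for $W=W_*^{(\infty)}\in\Lip^\infty$.
\end{thrm}
\begin{proof}
Let $(\tht,\gamma,\mathbf a,z)$ be an active resonance. Fix $0<\sigma\le1$, to be chosen below, and put
\[
\delta=(\sigma\e^2/\tau)^{1/3}\le\e^{2/3},\qquad\q_0=\delta^2\mathbf a,\qquad\q_1=\delta\tht .
\]
Then $t=\sigma\delta^{-3}$. For small $\e$ we have $|\q_0|\le\e$ and $1+|\mathbf p|\le3(\e\tau)^{-1/3}$.

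For $b=E$ and $b=h$ we have $b(\q_0)z=\gamma\delta^2z+O(\delta^4)$. Therefore
\[
\mathcal M_bz=e^{-it\gamma\delta^2}\varphi\bigl(\sigma K_b(\delta)\bigr)z+O(\delta),
\]
where $K_b(\delta)=\delta^{-3}(b(\delta\tht)-\gamma\delta^2)$ and $\varphi(x)=\int_0^1e^{-isx}ds$.

We find the limit as $\delta\to0$. By Rellich's theorem \cite[Ch.~II]{K}, the matrix $h_1(\tht)+\delta h_2(\tht)$ has analytic eigenvalues $\nu_l(\delta)$ and analytic orthonormal eigenvectors. At $\delta=0$, the eigenvectors with $\nu_l(\delta)=\gamma\delta+O(\delta^2)$ span $\Ran\Pi$. The corresponding eigenvalues $\delta^{-2}(\nu_l(\delta)-\gamma\delta)$ of $K_h(\delta)$ converge, and the others tend to infinity in modulus. So there is a Hermitian operator $K$ in $\Ran\Pi$ with
\[
(K_h(\delta)-\zeta)^{-1}\to(K-\zeta)^{-1}\Pi,\qquad\operatorname{Im}\zeta\ne0 .
\]
Since $K_E(\delta)=K_h(\delta)+h_3(\tht)+O(\delta)$, the Neumann series gives, for large $|\operatorname{Im}\zeta|$,
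\[
(K_E(\delta)-\zeta)^{-1}\to(K+\Pi h_3(\tht)\Pi-\zeta)^{-1}\Pi .
\]
By the Stone--Weierstrass theorem, these limits extend to all continuous functions vanishing at infinity, and in particular to $\varphi(\sigma\,\cdot)$. Thus $|(\mathcal M_E-\mathcal M_h)z|$ tends to
\[
\bigl|\bigl(\varphi(\sigma K+\sigma\Pi h_3(\tht)\Pi)-\varphi(\sigma K)\bigr)\Pi z\bigr|=\tfrac\sigma2|\Pi h_3(\tht)\Pi z|+O(\sigma^2).
\]
Choose $\sigma$ so that this limit is positive. Then $\beta\ge\beta_0>0$ for small $\e$, uniformly in $\tau\ge1$.

For every admissible $\eta\le\beta_0/(8\tau)$, estimate \eqref{Born} now gives $C\mathfrak e(W_*^{(r)})\ge\beta_0\eta\tau/4-C\e$. For finite $r$ take $\eta=\min\{\beta_0/(8\tau),3^{-r}(\e\tau)^{r/3}\}$. For $r=\infty$ and $\tau=(\e|\ln\e|)^{-1}$ we have $|\mathbf p|\le3|\ln\e|^{1/3}$, so $\eta=\beta_0/(8\tau)$ is admissible. The matching upper bound for $r<3$ is Corollary \ref{cor}.
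\end{proof}

\subsection{The fourth power of time}
A single scattering event does not produce the growth $\tau^4$. We need a bounded potential that accelerates the whole wave packet at a constant rate.

\begin{lemma}\label{lemAcc}
Let $\gamma\ne0$. There are $s_*>0$ and smooth functions $\psi(s,y)$, $\Xi(s,y)$ on $\R^2$, $2\pi$-periodic in $y$, such that $\Xi$ is real and
\begin{gather*}
i\partial_s\psi=\gamma D_y^2\psi+\Xi\psi,\\
|\partial_s^j\partial_y^k\Xi|\le C_{jk}(1+|s|)^j,\qquad|\partial_s^j\partial_y^k\psi|\le C_{jk}(1+|s|)^{2j+k},\\
\frac1{2\pi}\int_0^{2\pi}\overline\psi\,D_y^3\psi\,dy=(s/s_*)^3+O\bigl((1+s)^2\bigr),\qquad s\ge0 .
\end{gather*}
\end{lemma}
\begin{proof}
\emph{Joining two solutions.} Suppose that smooth periodic solutions with $\Xi=0$ are given near $s=s'$ and near $s=s''>s'$. Assume that they have no zeros, have mean square $1$, and have the same winding number $\ell$ in $y$. We claim that they can be joined by a smooth solution with a smooth real potential.

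Choose a smooth periodic $\varrho>0$ with mean $1$ in $y$ that equals $|\psi|^2$ near $s'$ and $s''$. There is a unique periodic function $\mathsf j$ with
\[
\partial_s\varrho+2\gamma\partial_y\mathsf j=0,\qquad\int_0^{2\pi}(\mathsf j/\varrho)\,dy=2\pi\ell .
\]
It is smooth, and by uniqueness it equals $\operatorname{Im}(\overline\psi\partial_y\psi)$ near the ends. Choose a smooth $\Theta$ with $\partial_y\Theta=\mathsf j/\varrho$ such that $\Theta(s,0)$ is a branch of $\arg\psi(s,0)$ near each end. Then $\psi=\varrho^{1/2}e^{i\Theta}$ is periodic and extends both solutions. The function $\Xi=(i\partial_s\psi+\gamma\partial_y^2\psi)/\psi$ has imaginary part $(\partial_s\varrho+2\gamma\partial_y\mathsf j)/(2\varrho)=0$, as required.

\emph{Raising the momentum by one.} The function
\[
\phi=\tfrac23\bigl(1+\zeta+\tfrac12e^{-2i\gamma s}\zeta^2\bigr),\qquad\zeta=e^{i(y-\gamma s)},
\]
solves the equation with $\Xi=0$ and has mean square $1$. Put $s_*=2\pi/|\gamma|$. At $s=s_*/2$ the polynomial in $\zeta$ has roots $-1\pm i$, so $\phi$ has no zeros and winding number $0$. At $s=3s_*/4$ the roots are $1\pm\sqrt3$, so $\phi$ has no zeros and winding number $1$.

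Join $1$ to $\phi$ on $[0,s_*/2]$, keep $\phi$ on $[s_*/2,3s_*/4]$, and join $\phi$ to $e^{i(y-\gamma s)}$ on $[3s_*/4,s_*]$. Call the resulting solution and potential $\psi_0$ and $\Xi_0$.

\emph{Iteration.} Put $\psi=1$ and $\Xi=0$ for $s\le0$. For $\ell=0,1,\dots$ and $s=\ell s_*+s'$ with $0\le s'\le s_*$, use the Galilean transformation:
\[
\psi=e^{i(\ell y-\gamma\ell^2s')}\psi_0(s',y-2\gamma\ell s'),\qquad\Xi=\Xi_0(s',y-2\gamma\ell s').
\]
Since $\gamma s_*=\pm2\pi$, on both sides of $s=\ell s_*$ we have $\psi=e^{i(\ell y-\gamma\ell^2s)}$ and $\Xi=0$. So the pieces fit together smoothly. The stated estimates follow from these formulas, because $\ell=s/s_*+O(1)$ and $\psi_0$ has mean square $1$.
\end{proof}

\begin{thrm}\label{thE}
Suppose that the point has an active resonance $(\tht,\gamma,\mathbf a,z)$, and that $n=1$ or $\gamma=0$. There are $W_*\in\Lip^\infty$ and positive constants $c$, $C$, $\tau_0$ such that
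\[
c\,\e\tau^4\le\mathfrak e(W_*)\le C\e\tau^4\qquad\text{for }\tau_0\le\tau\le c\,\e^{-1/4}.
\]
\end{thrm}
\begin{proof}
The upper bound is Theorem \ref{thA}. Let $1\le\tau\le\e^{-1/4}$. We shall find a potential $W$ in a fixed bounded subset of $\Lip^\infty$ and a function $w(t)$, $0\le t\le\tau$, such that
\begin{equation}\label{model}
\begin{gathered}
\|w(t)\|_{H^j}\le C(1+t)^j\quad(j\le4),\qquad\|(B[h]-i\partial_t)w\|\le C\e\tau^3,\\
|(h_3(\D)w,w)-\kappa t^3|\le C\tau^2,
\end{gathered}
\end{equation}
where $\kappa\ne0$ is a constant.

It suffices to construct a smooth $w$ that is compactly supported in one linear coordinate and periodic in the remaining coordinates $\x'$, with integrals over $\x'$ replaced by mean values. Indeed, multiply such a $w$ by a suitably normalized cutoff function of $\x'/R$, and let $R\to\infty$ with $\e$ and $\tau$ fixed. The terms in which the cutoff is differentiated tend to zero. The other terms tend to their mean values, uniformly in $t$.

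Put $y=\langle\tht,\x\rangle$, and fix $\phi\in C_0^\infty(0,1)$ with $\int|\phi|^2=1$.

\emph{The case $\gamma=0$.} Choose $z_0\in\Ran\Pi$ with $\kappa=\langle h_3(\tht)z_0,z_0\rangle\ne0$. Since $h_2(\tht)z_0\perp\Ker h_1(\tht)$, there is $z_1$ with $h_1(\tht)z_1=-h_2(\tht)z_0$. Then
\[
h(\delta\tht)(z_0+\delta z_1)=\delta^3h_2(\tht)z_1,\qquad\delta\in\R .
\]
Let $W$ be a smooth compactly supported function of $y$ that equals $-y$ on $[0,1]$. Put $w_0=e^{ity}\phi(y)$ and $w=(z_0+\e z_1D_y)w_0$. Since $i\partial_tw_0=Ww_0$,
\[
(B[h]-i\partial_t)w=\e h_2(\tht)z_1D_y^3w_0+\e z_1(WD_y-D_yW)w_0 ,
\]
and \eqref{model} follows.

\emph{The case $n=1$, $\gamma\ne0$.} Here $h_1(\tht)=0$, $h_2(\tht)=\gamma=h_1(\mathbf a)$, and $h_3(\tht)\ne0$. The coordinate $s=\e\gamma^{-1}\langle\mathbf a,\x\rangle$ is linearly independent of $y$. On functions of $(s,y)$ we have $\D=\tht D_y+\e\gamma^{-1}\mathbf aD_s$, whence
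\[
B[h]=D_s+\gamma D_y^2+W+c_1\e D_sD_y+c_2\e^2D_s^2
\]
with real constants $c_1,c_2$. Take $\chi_1\in C_0^\infty(\R)$ equal to $1$ on $[0,2]$. With the functions of Lemma \ref{lemAcc}, put
\[
W=\chi_1(\e s)\Xi(s,y),\qquad w=\phi(s-t)\psi(s,y).
\]
Each $\x$-derivative of $W$ is bounded uniformly in $\e$. On the support of $w$ we have $W=\Xi$, so $(D_s+\gamma D_y^2+W-i\partial_t)w=0$. In the estimates of $w$, each $D_y$ costs a factor $C(1+t)$, and each $\e D_s$ costs $C\e(1+t)^2\le C$. This gives \eqref{model} with $\kappa=h_3(\tht)s_*^{-3}$.

\emph{The lower bound.} Put $f=w(0)$, $v=e^{-itB[h]}f$, $v'=e^{-itB[E]}f$, and $N=B[E]-B[h]$. By \eqref{Taylor}, \eqref{H3}, \eqref{model}, and \eqref{Duh},
\[
\|Nv\|+\|Nw\|\le C\e\tau^3,\qquad\|v-w\|+\|v'-w\|\le C\e\tau^4 .
\]
Also $\|Nw-\e h_3(\D)w\|\le C\e^2\tau^4$. Therefore
\[
i\frac d{dt}(v',v)=(v',Nv)=(v'-w,Nv)+(Nw,v-w)+(Nw,w)=\e\kappa t^3+O(\e\tau^2+\e^2\tau^7).
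\]
Integrating and using $\|v(\tau)\|=\|f\|$, we get
\[
|(v'(\tau)-v(\tau),v(\tau))|\ge\e\tau^4\bigl(|\kappa|/4-C\tau^{-1}-C\e\tau^4\bigr).
\]
Since $\|f\|_{H^3}\le C$, we have $\mathfrak d(W)\ge c\e\tau^4$ when $\tau$ is large and $\e\tau^4$ is small. Lemma \ref{lemUniv} provides $W_*$. Its error term $C\e(1+\tau)$ is absorbed by increasing $\tau_0$.
\end{proof}

\begin{remark}
If $n=1$ and $\nabla E(0)\ne0$, an active resonance exists exactly when $h_3(\tht)\ne0$ for some $\tht\perp\nabla E(0)$. For example, let $d=2$, $\Gamma=(2\pi\mathbb Z)^2$, and $\cA_1=-\Delta+\cos x_1+\mathrm{const}$. For $|k_2|<1/2$ the first eigenvalue is simple and equals $\lambda(k_1)+k_2^2$. The first Mathieu band function $\lambda$ is analytic, periodic, and nonconstant, so $\lambda'''$ has isolated zeros. Theorems \ref{thD} and \ref{thE} apply whenever $k_2^\circ\lambda'''(k_1^\circ)\ne0$, that is, at almost every point of the first band.
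\end{remark}

\begin{remark}
The Lipschitz norm in Theorem \ref{thB} cannot be replaced by a H\"older norm. Let $n=1$, let the point be parabolic, and let $|\varsigma_1|$ be nonconstant. Choose $\vartheta(\y)=\cos(\langle\mathbf b,\y\rangle+c_0)$, with $\mathbf b\neq0$ in the dual lattice, so that $\nu=\int_\Omega\vartheta|\varsigma_1|^2d\y\ne0$. For $0<r<1$, the potentials $W=\e^r\vartheta(\x/\e)$, regarded as slow ones, are bounded in $\Lip^r$.

Let $\|f\|=1$, and let the support of $\widehat f$ shrink to the origin. By \eqref{quasi}, in the limit the group with $W=0$ leaves $J_\e f$ unchanged. Hence the expansion \eqref{Dyson}, written for $\cH_\e$, gives
\[
|\Omega|(e^{-i\cH_\e}J_\e f,J_\e f)=1-i\nu\e^r+O(\e^{2r})+o(1).
\]
For $B[h]$, the first-order term contains the factor $\int_0^1e^{-ish_2(\mathbf b)/\e^2}ds=O(\e^2)$. So $\|e^{-iB[h]}f-f\|=O(\e^{2r})+o(1)$. Thus $\mathfrak e(W)\ge c\e^r$ at $\tau=1$ for small $\e$.
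\end{remark}

\end{document}
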